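\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Rem}[Thm]{Remark}
\newtheorem{Ex}[Thm]{Example}
\newcommand{\R}{\mathbf{R}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\EE}{\mathbf{E}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cond}[1]{\vskip 2mm\noindent{\bf #1}\ }

\begin{document}

\title{Harnack radii,\\ delayed semi-intrinsic ultracontractivity,\\
and integral representations of\\ nonnegative ancient solutions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the nonnegative solutions of $(\partial_t+L)u=0$ in $D\times(-\infty,0)$.
Suppose that the parabolic Harnack inequality holds below a radius $R(x)$, which may
tend to zero. If the metric $R^3ds$ is complete, every such solution is a unique
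superposition of separated solutions $e^{\lambda t}h(x)$. This covers complete
manifolds with $\mathrm{Ric}\ge-C(1+r)^{2/3}$, where the exponent is optimal, and it
extends Freire's splitting theorem to unbounded curvature. We also show that the
representation by boundary kernels, known under the semismall perturbation condition,
holds under a much weaker condition. For weighted operators with measurable
coefficients on Lipschitz domains, and for radial Schr\"odinger operators, exactly one
of the two representations holds, and an integral test decides which.
\end{abstract}

\section{Introduction}

The problem treated here is to find all nonnegative solutions of
\begin{equation}\label{1.1}
(\partial_t+L)u=0\quad\text{in}\quad Q=D\times(-\infty,0),
\end{equation}
where $L$ is a second order elliptic operator on a noncompact domain $D$ of a
Riemannian manifold. Such solutions are called ancient.

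Two general answers are known. When the Harnack inequality holds at a fixed scale
throughout $D$, for instance when the Ricci curvature is bounded below, the minimal
solutions have the form $e^{\lambda t}h(x)$. This separation principle is due to
Kor\'anyi--Taylor \cite{KT} (see also \cite{Pi}, \cite{Mu93}, \cite{LZ}, \cite{Mos}).
At the other extreme, Mendez-Hernandez and Murata \cite{MM}, improving \cite{Mu07},
assumed the condition [SSP] that $1$ is a semismall perturbation. They proved that
the minimal solutions are then the ground state and the time translates of kernels
attached to the elliptic Martin boundary. For $L=-\Delta+1+|x|^\gamma$ on $\R^n$,
the first answer covers $\gamma=0$ and the second covers $\gamma>2$.

We extend both answers until they meet. In this example they meet at $\gamma=2/3$,
and not at the threshold $\gamma=2$ of [SSP] and of Widder's uniqueness theorem.

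Our setting is that of \cite{MM}. Thus
\[
Lu=-m^{-1}\mathrm{div}(mA\nabla u)+Vu,
\]
where $m>0$ and $m^{-1}$ are locally bounded, $A$ is measurable, symmetric and locally
uniformly elliptic, and $V\in L^p_{\rm loc}$ for some $p>\max(n/2,1)$, $n=\dim D$.
Let $\mu$ be $m$ times the Riemannian measure. The Dirichlet realization of $L$ in
$L^2(\mu)$ is assumed bounded below, and $\lambda_0$ is the bottom of its spectrum.
Its semigroup is $P_t$, with kernel $p(x,y,t)$; we put $p=0$ for $t\le0$. Solutions
are continuous weak solutions, and the local parabolic Harnack inequality holds for
them. A nonzero nonnegative solution is minimal if its nonnegative minorants among
solutions are its multiples. We fix $x^0\in D$.

We use the abstract Martin--Choquet theory in the following form
(\cite{Ja}, \cite{Ma}, \cite{Mu07}).

\cond{Fact M} Let $I=(-\infty,0)$ or $\R$. The minimal solutions in $D\times I$ form a
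Borel set for locally uniform convergence. If one is selected on each ray in a Borel
way, then every nonnegative solution is the integral of the selected ones against a
unique measure. Every minimal solution in $Q$ is a locally uniform limit of functions
$c_jp(x,y_j,t+t_j)$, where $c_j>0$ and the points $(y_j,-t_j)\in Q$ do not accumulate
in $Q$.

\vskip 2mm
By uniqueness, a smaller solution has a smaller representing measure.

The first group of conditions concerns separation. Give $D$ any continuous Riemannian
metric, with distance $d$, balls $B(x,r)$ and arc length $ds$.

\cond{[HR]} (Harnack radius) There are $H\ge1$ and $R:D\to(0,1]$, with
$|R(x)-R(y)|\le d(x,y)$ and $B(x,R(x))\Subset D$, such that
\[
u(x,t-r^2/2)\le Hu(x,t)
\]
for $0<r\le R(x)$ and every nonnegative solution $u$ in $B(x,r)\times(t-r^2,t]$.

\cond{[SEP]} Every nonnegative solution of (\ref{1.1}) can be written as
\begin{equation}\label{1.2}
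u(x,t)=\int e^{\lambda t}h(x)\,d\omega(\lambda,h)
\end{equation}
with a unique measure $\omega$ on the pairs $(\lambda,h)$ such that
$\lambda\ge-\lambda_0$ and $h$ is a minimal positive solution of $(L+\lambda)h=0$
with $h(x^0)=1$.

\cond{[UP]} A nonnegative solution in $D\times(-\infty,T)$ which vanishes for
$t\le0$ vanishes identically.

\vskip 2mm
The next condition relaxes the semi-intrinsic ultracontractivity [SIU] of \cite{MM}
by allowing heat from $y$ to arrive after a delay $F(y)$.

\cond{[DSIU]} The number $\lambda_0$ is an eigenvalue, with normalized eigenfunction
$\phi_0>0$. Moreover, there is a locally bounded function $F\ge0$ on $D$ such that
$\Phi(x,y,t)=e^{\lambda_0t}p(x,y,t)/(\phi_0(x)\phi_0(y))$ has these properties.
\begin{itemize}
\item[(a)] $\Phi(x,y,F(y)+t)\to1$ as $t\to\infty$, uniformly in $y\in D$ and locally
uniformly in $x$.
\item[(b)] For all $\tau,S>0$, the function $\Phi(x^0,y,t)$ has a positive lower bound
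on $\{t\ge\max(\tau,F(y)-S)\}$.
\item[(c)] For all $\tau,\eps>0$ there is $S$ such that
$\Phi(x^0,y,t)\le\eps\Phi(x^0,y,t+\tau)$ whenever $t\le F(y)-S$.
\end{itemize}
By Theorem 1.1, formula (3.5) and Proposition 6.1 of \cite{MM}, [SSP] implies [SIU],
and [SIU] implies [DSIU] with $F=0$.

Our main results are as follows. A path is called divergent if it eventually leaves
every compact subset of $D$.

\begin{Thm}\label{A}
Assume [HR].

(i) If $\int_\gamma R^3ds=\infty$ for every divergent path $\gamma$, then [SEP] holds.

(ii) If $\int_\gamma R\,ds=\infty$ for every divergent path $\gamma$, then [UP] holds.
\end{Thm}

Part (ii) is a non-radial form of the uniqueness theorem of Ishige--Murata \cite{IM},
with a different proof.

\begin{Cor}\label{Ric}
Let $D$ be a complete manifold, let $m$ and $m^{-1}$ be bounded, and let $A$ be
uniformly elliptic. Suppose that $\mathrm{Ric}\ge-\rho(r)^2$ and $|V|\le\rho(r)^2$,
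where $r=d(x^0,x)$ and $\rho\ge1$ is nondecreasing. Then
\[
\int_1^\infty\frac{dr}{\rho(r)^3}=\infty\quad\text{implies [SEP].}
\]
\end{Cor}

\begin{Thm}\label{B}
Assume [DSIU]. Fix $b<\lambda_0$, and let $\partial_mD$ and $K(x,\xi)$ be the minimal
Martin boundary and the Martin kernel of $L-b$, with $K(x^0,\xi)=1$. There is a Borel
family $q(\cdot,\xi,\cdot)$, $\xi\in\partial_mD$, of nonnegative solutions in
$D\times\R$ such that $\int_\R e^{bt}q(x,\xi,t)\,dt=K(x,\xi)$ and the following holds.
Let $\Sigma$ be the set of $(\xi,s)\in\partial_mD\times\R$ for which $q(x,\xi,t-s)$
is not identically zero in $Q$. Then every nonnegative solution of (\ref{1.1}) is
\begin{equation}\label{1.3}
u(x,t)=\alpha e^{-\lambda_0t}\phi_0(x)+\int_\Sigma q(x,\xi,t-s)\,d\omega(\xi,s)
\end{equation}
for a unique constant $\alpha\ge0$ and a unique measure $\omega$. If $F$ tends to
infinity at the infinity of $D$, then $q>0$ everywhere and
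$\Sigma=\partial_mD\times\R$.
\end{Thm}

Conversely, by the Harnack inequality, (\ref{1.2}) and (\ref{1.3}) define solutions
whenever they are finite at $(x^0,t)$ for all $t<0$. The two conclusions exclude each
other, because time translates of a separated solution are proportional, while those
of $q$ are not.

We next show that they exhaust the class of operators considered in Section 7.2 of
\cite{MM}. Let $D$ be a bounded Lipschitz domain in $\R^n$, $n\ge2$, and put
$\delta(x)=\mathrm{dist}(x,\partial D)$. Let $L_0=-\mathrm{div}(a\nabla)$ have
symmetric, bounded, measurable and uniformly elliptic coefficients. Let
\begin{equation}\label{1.4}
L=w^{-1}L_0,\qquad c\,W(\delta(x))\le\delta(x)^2w(x)\le W(\delta(x)),
\end{equation}
where $w$ is measurable, and $W$ is positive, continuous and nondecreasing with
$W(2s)\le CW(s)$.

\begin{Thm}\label{C}
Let $L$ be as in (\ref{1.4}).

(i) If $\int_0^1W(s)^2\,ds/s=\infty$, then [SEP] holds.

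(ii) If $\int_0^1W(s)^2\,ds/s<\infty$, then [DSIU] holds, and (\ref{1.3}) is valid
with $\partial_mD=\partial D$.

(iii) If in case (ii) we have $\int_0^1W(s)\,ds/s=\infty$, then $q>0$ and
$\Sigma=\partial D\times\R$. In this case [UP] holds and [SSP] fails.
\end{Thm}

In case (iii) the elliptic Martin boundary contributes nothing to the Cauchy problem,
yet it parametrizes the ancient solutions. In particular [SSP] is far from necessary
for (\ref{1.3}).

Our last theorem is elliptic. Freire \cite{Fr} proved it for factors with Ricci
curvature bounded below, following Molchanov's work \cite{Mol} on Markov chains.

\begin{Thm}\label{P}
Let $M_1$ and $M_2$ be complete noncompact manifolds with
\[
\mathrm{Ric}_{M_1}\ge-C(1+r)^{2/3},\qquad \mathrm{Ric}_{M_2}\ge-C(1+r)^2 .
\]
Then every minimal positive harmonic function on $M_1\times M_2$ has the form
$h_1(x_1)h_2(x_2)$, where $\Delta h_1=\lambda h_1$ and $\Delta h_2=-\lambda h_2$ for
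some $\lambda$. This is false if $2/3$ is replaced by any larger number.
\end{Thm}

\begin{Ex}
Let $L=-\Delta+1+|x|^\gamma$ on $\R^n$. By Theorem \ref{S} below, (\ref{1.2})
describes all nonnegative ancient solutions if $0\le\gamma\le2/3$, and (\ref{1.3})
does so if $\gamma>2/3$.
\end{Ex}

Tests of this type have appeared in essentially one-dimensional problems. See
\cite{FO} and \cite{KL} for diffusions on a line. Burdzy and Salisbury \cite{BS}
showed that, in a thin tube of width $f$, the harmonic function with pole at infinity
is parabolically minimal exactly when $\int f^3=\infty$. The sums $\sum a_j^{-2}$ in
our proof of Theorem \ref{A} play the same role in the Hirschman--Widder theory of
convolution transforms \cite{HW}. To our knowledge, the earlier general separation
theorems all need a Harnack inequality at a fixed scale.

\begin{Rem}
We do not claim that every operator satisfies [SEP] or [DSIU]. The alternative is
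proved only for the classes in Theorems \ref{C} and \ref{S}. Also, we prove only
Borel dependence of $q$ on $\xi$, whereas \cite{MM} obtains continuity under [SSP].
\end{Rem}

Section 2 contains two lemmas. Theorems \ref{A}, \ref{B} and \ref{C} are proved in
Sections 3, 4 and 5, respectively. Section 6 treats Schr\"odinger operators and
manifolds, and contains the proofs of Corollary \ref{Ric} and Theorem \ref{P}.

\section{[HR] implies a differential inequality}

Inequalities of Li--Yau type on Dirichlet spaces, including lower bounds for
$\partial_t\log p$, were obtained recently in \cite{LY}. We make no claim of novelty
for the first lemma, but we prove the local form that we need.

\begin{Lem}\label{2.1}
Assume [HR]. There is $C_0=C_0(H)\ge1$ such that, for every nonnegative solution $u$
in $B(x,R(x)/2)\times(-\infty,T)$, the function $\exp(C_0R(x)^{-2}t)\,u(x,t)$ is
nondecreasing in $t$.
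\end{Lem}

\begin{proof}
By mollifying in $t$ and adding a small positive solution, we may suppose that $u>0$
and that $\partial_tu$ is a solution. Put $\chi=-\partial_tu/u$, $\eta=1/(2H)$ and
$r(b)=(2b^{-1}\log 2H)^{1/2}$.

Suppose that $r=r(b)\le R(y)$ and that $\chi\le b$ in $B(y,r)\times(t-r^2,t]$. Then
$v=\partial_tu+bu$ is a nonnegative solution there. By [HR],
$v(y,t-s)\le Hv(y,t)$ for $0<s\le r^2/2$. Hence
\[
u(y,t)=\frac{u(y,t-r^2/2)}{2H}+\int_0^{r^2/2}e^{-bs}v(y,t-s)\,ds
\le\frac{u(y,t)}2+\frac Hb\,v(y,t).
\]
This says that $\chi(y,t)\le(1-\eta)b$.

Put $b_j=C_0R(x)^{-2}(1-\eta)^{-j}$, with $C_0$ so large that
$\sum_jr(b_j)\le R(x)/4$. Suppose that $\chi(x,t_0)>b_0$, and put $y_0=x$. The
preceding paragraph yields successively points
\[
(y_j,t_j)\in B(y_{j-1},r(b_j))\times(t_{j-1}-r(b_j)^2,t_{j-1}]
\]
with $\chi(y_j,t_j)>b_j$; note that $R\ge3R(x)/4$ on $B(x,R(x)/4)$. These points stay
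in a compact set on which $\chi$ is continuous, which is impossible.
\end{proof}

For $a>0$ put $E_a(t)=e^{-at}$ if $t>0$, and $E_a(t)=0$ otherwise. For
$\ba=(a_1,\dots,a_k)$ put $E_\ba=E_{a_1}*\dots*E_{a_k}$. The empty convolution is the
Dirac mass.

\begin{Lem}\label{2.2}
Given $\tau,\eps,T>0$, there is $S>0$ such that the following hold for $E=E_\ba$
whenever all $a_j\ge1$.

(i) If $\sum a_j^{-2}\ge S$, then for all $t\in\R$
\[
E(t)\le e^{\eps\tau}\sqrt{E(t+\tau)E(t-\tau)}+e^{-\tau/\eps}E(t+\tau).
\]

(ii) If $\sum a_j^{-1}\ge S$, then $E(t)\le e^{-\tau/\eps}E(t+\tau)$ for $t\le T$.
\end{Lem}

\begin{proof}
Convolution preserves log-concavity, so $\ell=E'/E$ is nonincreasing on $(0,\infty)$.
Put $\ell=+\infty$ on $(-\infty,0]$. If $e^{-\lambda t}E(t)$ is integrable, then all
$a_j+\lambda$ are positive. After normalization it is then the density of a sum
$X_\lambda$ of independent exponential variables with rates $a_j+\lambda$. If
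$\ell(t_1)\le\lambda-\eps$, then $X_\lambda-t_1$, conditioned to be positive, is
stochastically smaller than an exponential variable of rate $\eps$. The same holds
for $t_1-X_\lambda$ if $\ell(t_1)\ge\lambda+\eps$.

(i) Let $t>0$. If $\ell(t+\tau)\ge1/\eps$, the second term on the right suffices.
Otherwise put $\lambda=\ell(t+\tau)+\eps$. If $\ell(t-\tau)\ge\lambda+\eps$, the two
tail bounds give
\[
(1+\eps+\eps^{-1})^{-2}\sum a_j^{-2}\le\mathrm{Var}X_\lambda
\le\EE(X_\lambda-t)^2\le2\tau^2+4\eps^{-2}.
\]
This is false for large $S$. So $\ell(t-\tau)-\ell(t+\tau)<2\eps$, and therefore
$E(t)^2\le e^{2\eps\tau}E(t+\tau)E(t-\tau)$.

(ii) If $\ell(T+\tau)<1/\eps$, take $\lambda=1+1/\eps$. Then
$\sum(a_j+\lambda)^{-1}=\EE X_\lambda\le T+\tau+1$, which is false for large $S$.
Thus $\ell\ge1/\eps$ on $(0,T+\tau]$.
\end{proof}

\section{Integral representations; the separated case}

We shall transfer the inequalities of Lemma \ref{2.2} from $E_\ba$ to an arbitrary
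nonnegative solution.

\begin{proof}[Proof of Theorem \ref{A}]
(i) Let $u$ be a nonnegative solution of (\ref{1.1}). Put
\[
a_*=C_0R(x^0)^{-2},\qquad a(x)=a_*+C_0R(x)^{-2}.
\]
By Lemma \ref{2.1} at $x^0$ and the local Harnack inequality,
\begin{equation}\label{3.1}
u(x,t)\le Ce^{-a_*t},\qquad t\le-2,
\end{equation}
locally uniformly in $x$. So if all entries of $\ba$ exceed $a_*$, the time
convolution $E_\ba*u$ converges locally uniformly and solves (\ref{1.1}).

Fix $\tau,\eps,\theta>0$, and put
\[
\mathcal Df(t)=\tfrac12e^{\eps\tau}\bigl(\theta f(t+\tau)+\theta^{-1}f(t-\tau)\bigr)
+e^{-\tau/\eps}f(t+\tau)-f(t).
\]
The functions $v_\ba=\mathcal D(E_\ba*u)=(\mathcal DE_\ba)*u$ are solutions in
$D\times(-\infty,-\tau)$, and they satisfy
\begin{equation}\label{3.2}
(\partial_t+a)v_{(\ba,a)}=v_\ba .
\end{equation}
By Lemma \ref{2.2} (i), $v_\ba\ge0$ everywhere if $\sum a_j^{-2}\ge S$.

Fix $x\in D$. A chain of length $k$ is a sequence $x_0=x,x_1,\dots,x_k$ with
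$x_{j+1}\in B(x_j,R(x_j)/2)$. Attach to it $\ba=(a(x_0),\dots,a(x_{k-1}))$. We claim
that for every chain
\begin{equation}\label{3.3}
v_\ba(x_k,t)\ge0,\qquad t<-\tau .
\end{equation}
The points of a chain lie on a path along which
\[
\int R^3ds\le C\sum_{j<k}R(x_j)^4\le C'\sum_{j<k}a(x_j)^{-2}.
\]
By hypothesis and the Hopf--Rinow theorem for length spaces, bounded sets for the
metric $R^3ds$ are relatively compact. Hence the chains with
$\sum_{j<k}a(x_j)^{-2}<S$ stay in one compact set. As $a$ is bounded on this set,
their lengths are bounded. So (\ref{3.3}) holds for all sufficiently large $k$.

Suppose that (\ref{3.3}) holds for all chains of length $k+1$, and take a chain of
length $k$. Every point of $B(x_k,R(x_k)/2)$ prolongs it, and all these prolongations
have the same vector $(\ba,a(x_k))$. Thus $v_{(\ba,a(x_k))}$ is a nonnegative solution
in $B(x_k,R(x_k)/2)\times(-\infty,-\tau)$. Lemma \ref{2.1} and (\ref{3.2}) now give
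(\ref{3.3}) for the shorter chain. The claim follows by downward induction.

For $k=0$ the claim reads $\mathcal Du(x,\cdot)\ge0$. Letting $\eps\to0$ and
minimizing in $\theta$, we get
\[
u(x,t)^2\le u(x,t+\tau)\,u(x,t-\tau),\qquad t<-\tau .
\]
If $u$ vanishes at one point, it vanishes at all earlier times by the Harnack
inequality, and then at all times by this inequality. Otherwise $a_*t+\log u(x,t)$ is
convex in $t$. By (\ref{3.1}) it is bounded above as $t\to-\infty$, so it is
nondecreasing. In either case
\[
u(x,t-s)\le e^{a_*s}u(x,t),\qquad (x,t)\in Q,\ s>0 .
\]

The rest is the argument of \cite{KT}. If $u$ is minimal, the last inequality gives
$u(x,t-s)=c(s)u(x,t)$ with $c$ continuous and multiplicative. Hence
$u=e^{\lambda t}h(x)$, where $h$ is a minimal positive solution of $(L+\lambda)h=0$.
The existence of a positive solution forces $\lambda\ge-\lambda_0$.

Conversely, given such a pair $(\lambda,h)$, represent $e^{\lambda t}h$ by Fact M.
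Uniqueness for the Laplace transform shows that only the exponent $\lambda$ occurs,
and minimality of $h$ shows that only $h$ occurs. So $e^{\lambda t}h$ is minimal.
Fact M now gives [SEP].

(ii) We may suppose that $T<\infty$. Put
$\mathcal Df(t)=e^{-\tau/\eps}f(t+\tau)-f(t)$. Since $u=0$ for $t\le0$, Lemma
\ref{2.2} (ii) gives $v_\ba\ge0$ in $D\times(-\infty,T-\tau)$ when
$\sum a_j^{-1}\ge S$. Along a chain, $\int R\,ds\le C\sum a(x_j)^{-1}$. The same
induction gives $u(x,t)\le e^{-\tau/\eps}u(x,t+\tau)$ for $t<T-\tau$. Letting
$\eps\to0$ and then $\tau\to0$ gives $u=0$.
\end{proof}

\section{Integral representations; the case [DSIU]}

Here we prove Theorem \ref{B}. Multiplying solutions by $e^{bt}$, we reduce to the
case $b=0<\lambda_0$. A solution in $D\times\R$ is called entire. A nonnegative entire
solution $v$ is called integrable if $\int_\R v(x^0,t)\,dt<\infty$. Put
\[
k_y(x,t)=e^{\lambda_0F(y)}p(x,y,F(y)+t)/\phi_0(y).
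\]

\begin{Lem}\label{4.1}
If $y_j$ tends to a point $\xi$ of the Martin boundary, then a subsequence of
$k_{y_j}$ converges locally uniformly to an integrable solution $k$. Moreover,
$\int_\R k(x,t)\,dt=cK(x,\xi)$ for some $c>0$.
\end{Lem}

\begin{proof}
Let $y$ lie outside a fixed neighborhood of $x^0$. By (a) and the Harnack inequality,
$\Phi(x^0,y,F(y)+t)$ is bounded on each half-line $t\ge-S$, uniformly in $y$. Using
(c) with $\tau=1$ and $\eps=e^{-2\lambda_0}$, we get
$k_y(x^0,t)\le Ce^{-\lambda_0|t|}$ for all $t$. The Harnack inequality extends this
bound to $x$ in any compact set, for $y$ outside a larger one. Interior estimates give
a limit $k$, which is nonzero by (a). Finally, $\int k_y(x,t)\,dt$ is a multiple of
the Green function with pole $y$, and dominated convergence applies.
\end{proof}

\begin{Lem}\label{4.2}
(i) The restriction to $Q$ of a minimal entire solution is zero or minimal. If it is
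nonzero, it determines the entire solution.

(ii) The solution $e^{-\lambda_0t}\phi_0$ is minimal, both in $Q$ and in $D\times\R$.
\end{Lem}

\begin{proof}
(i) We use the minimal extensions of \cite[Section 5]{MM}. Let $v$ be a minimal entire
solution, and let $u$ be a solution with $0\le u\le v$ in $Q$. For $r<0$ let $u_r$
equal $u$ for $t\le r$ and $P_{t-r}u(\cdot,r)$ for $t>r$. This is an entire solution
below $v$, so $u_r=c_rv$. The constant $c_r$ is the same for all $r$ with
$v(\cdot,r)\not\equiv0$. Hence $u$ is a multiple of $v$. Taking $u=v$ gives $v=v_r$,
which proves the second assertion.

(ii) Let $u$ be a solution with $0\le u\le e^{-\lambda_0t}\phi_0$. The inequality
$P_{t-r}u(\cdot,r)\le u(\cdot,t)$ holds for $u$ and for $e^{-\lambda_0t}\phi_0-u$. It
is an equality for their sum, hence also for $u$. For $f\perp\phi_0$ we obtain
\[
|\langle f,u(\cdot,t)\rangle|\le e^{-\lambda_0r}\|P_{t-r}f\|_2\to0\qquad(r\to-\infty),
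\]
since $\lambda_0$ is simple. So $u(\cdot,t)$ is a multiple of $\phi_0$ for each $t$,
and the assertion follows.
\end{proof}

Let $\mathcal N$ be the set of minimal entire solutions $v$ with
\[
\int_{-\infty}^0v(x^0,t)\,dt=\int_0^\infty v(x^0,t)\,dt=\tfrac12 .
\]
Each integrable minimal solution is a multiple of a translate of exactly one element
of $\mathcal N$, because $\{t:v(x^0,t)>0\}$ is an interval unbounded above.

\begin{Lem}\label{4.3}
The map $v\mapsto h_v=\int_\R v(\cdot,t)\,dt$ is a bijection from $\mathcal N$ onto
$\{K(\cdot,\xi):\xi\in\partial_mD\}$.
\end{Lem}

\begin{proof}
The function $h_v(x)=\int v(x,t-s)\,ds$ is a stationary solution. By integrability,
distinct translates of $v$ are not proportional. So this formula is the representation
of $h_v$ given by Fact M, and $h_v$ determines $v$.

If $Lh=0$ and $0\le h\le h_v$, then $h=\int f(s)v(\cdot,t-s)\,ds$ with $0\le f\le1$.
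Since $h$ does not depend on $t$, uniqueness shows that $f$ is constant almost
everywhere. Thus $h_v$ is minimal.

Finally, let $\xi\in\partial_mD$. Write the solution $k$ of Lemma \ref{4.1} as
$\int v\,d\omega(v)$ over minimal entire solutions. Almost every $v$ is integrable,
and $cK(\cdot,\xi)=\int h_v\,d\omega(v)$. By minimality, almost every $h_v$ is a
multiple of $K(\cdot,\xi)$.
\end{proof}

\begin{proof}[Completion of the proof of Theorem \ref{B}]
Let $q(\cdot,\xi,\cdot)$ be the element of $\mathcal N$ which corresponds to $\xi$.
It is Borel in $\xi$, as the inverse of a Borel bijection between standard Borel
spaces. By Lemma \ref{4.2}, the ground state and the functions $q(x,\xi,t-s)$,
$(\xi,s)\in\Sigma$, are minimal in $Q$ and pairwise non-proportional there. In view of
Fact M, it remains to show that there are no other minimal solutions.

Let $u=\lim c_jp(x,y_j,t+t_j)$ be minimal in $Q$. We may suppose that $F(y_j)-t_j$
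has a limit $s\in[-\infty,\infty]$. If $s=\infty$, then (c) gives $u=0$, which is
excluded. If $s=-\infty$, then (a) shows that $u$ is a multiple of
$e^{-\lambda_0t}\phi_0$.

Let $s$ be finite. Choose $t_0<0$ with $u(x^0,t_0)>0$. Then $t_j>|t_0|$ for large $j$.
Since $F$ is locally bounded and $(y_j,-t_j)$ does not accumulate in $Q$, the points
$y_j$ leave every compact set. Along a subsequence, $k_{y_j}\to k$ as in Lemma
\ref{4.1}, and (b) gives $k(x^0,t_0/2-s)>0$. Therefore $u$ is a multiple of
$k(x,t-s)$ in $Q$. Decompose $k(x,t-s)$ into minimal entire solutions, almost all of
which are integrable, and restrict to $Q$. Minimality of $u$ shows that $u$ is a
multiple of the restriction of one of them. By Lemma \ref{4.3}, this one is a multiple
of a translate of some $q(\cdot,\xi,\cdot)$.

If $F$ tends to infinity, (b) shows that every limit $k$ is strictly positive. Hence
all minimal solutions in $Q$ are strictly positive, and so $q>0$.
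\end{proof}

\section{Proof of Theorem \ref{C}}

After a dilation we may suppose that $\delta\le1$. Give $D$ the metric
$W(\delta)\delta^{-2}|dx|^2$. For small $c$, the function
\[
R(x)=c\inf_y\bigl(W(\delta(y))^{1/2}+d(x,y)\bigr)
\]
is comparable to $W(\delta(x))^{1/2}$. It satisfies [HR] by Moser's Harnack inequality
in Whitney balls. We have $R^3ds\asymp W(\delta)^2|dx|/\delta$ and
$R\,ds\asymp W(\delta)|dx|/\delta$. So Theorem \ref{A} gives (i), and also [UP] in
(iii). The condition [SSP] is incompatible with [UP] by \cite[Theorem 1.2]{MM}.

If $\int_0^1W(s)\,ds/s<\infty$, then [SSP] holds by \cite[Theorem 7.3]{MM}, and hence
so does [DSIU]. Put $W_k=W(2^{-k})$. It remains to prove [DSIU], with $F$ tending to
infinity at $\partial D$, when
\[
\sum W_k^2<\infty,\qquad\sum W_k=\infty .
\]
By monotonicity we then have $W_k\le C(1+k)^{-1/2}$. Hardy's inequality shows that $L$
has compact resolvent and that $\lambda_0>0$.

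We recall the boundary theory of $L_0$ (\cite{CFMS}, \cite{Ke}). The Martin boundary
is $\partial D$, and all its points are minimal. For $\xi\in\partial D$ and small $r$,
let $A_r$ be a point with $|A_r-\xi|\le r$ and $\delta(A_r)\ge cr$. Let $u,v$ be
positive solutions of $L_0u=0$ in $D\cap\{|x-\xi|<Cr\}$ which vanish on $\partial D$.
Then, in $D\cap\{|x-\xi|<r\}$, we have $u\le Cu(A_r)$, $u/v\asymp(u/v)(A_r)$, and
\begin{equation}\label{5.1}
|(u/v)(y)-(u/v)(y')|\le C(u/v)(A_r)\,(|y-y'|/r)^\beta
\end{equation}
for some $\beta\in(0,1/4]$.

Fix a continuous function $f\ge0$ whose support is a small closed ball about $x^0$.
Let $G$ be the Green function of $L_0$, and put
\[
U(y,t)=\int_0^{\max(t,0)}P_sf(y)\,ds,\qquad g(y)=U(y,\infty),\qquad\Psi=U/g .
\]
The function $U$ is nondecreasing in $t$, and it is a solution off the support of $f$
for all real $t$.

Let $(Y_t,\PP_y)$ be the Doob $g$-transform of the diffusion generated by $-L$. It
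dies in the support of $f$, at a time $\zeta$ with $\PP_y(\zeta\le t)=\Psi(y,t)$. Our
delay is
\[
F(y)=\EE_y\zeta .
\]
For $k\ge k_0$, with $k_0$ large, let $\sigma_k<\zeta$ be the first entrance time into
$D_k=\{\delta\ge2^{-k}\}$. Put $z_k=Y_{\sigma_k}$.

\begin{Lem}\label{5a}
There is $\alpha>0$ such that
\[
\EE_y\int_0^\zeta(\delta^{-2-\alpha}w^{-1})(Y_s)\,ds
=\frac1{g(y)}\int_DG(y,z)g(z)\delta(z)^{-2-\alpha}dz\le C\delta(y)^{-\alpha}.
\]
\end{Lem}

\begin{proof}
Let $\xi\in\partial D$ be nearest to $y$, and let $r\le r_0$, with $r_0$ small. Take a
cutoff function $\eta$ which equals $1$ for $|z-\xi|\le2r$ and $0$ for
$|z-\xi|\ge4r$. Put $\varphi=\eta(\delta+\eps)^{-\alpha/2}$. Hardy's inequality for
$\varphi g$ and the equation $L_0g=0$ give
\[
\int\varphi^2g^2\delta^{-2}\le C\int g^2|\nabla\varphi|^2
\le C\alpha^2\int\varphi^2g^2\delta^{-2}+Cr^{-2}\int_{|z-\xi|<4r}g^2\delta^{-\alpha}.
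\]
For small $\alpha$ the first term on the right is absorbed. Letting $\eps\to0$, we get
\begin{equation}\label{5.2}
\int_{|z-\xi|\le2r}g^2\delta^{-2-\alpha}\le Cr^{n-2-\alpha}g(A_r)^2 .
\end{equation}

Now split the integral in the lemma. The ball $|z-y|\le\delta(y)/2$ contributes at
most $C\delta(y)^{-\alpha}$, by the interior estimates for $g$ and $G$. On a shell
$r/2\le|z-y|\le r$ with $\delta(y)\le r\le r_0$, the boundary Harnack principle in
each variable gives
\[
G(y,z)\le Cr^{2-n}g(y)g(z)g(A_r)^{-2}.
\]
By (\ref{5.2}) the shell contributes at most $Cr^{-\alpha}$, and we sum over dyadic
$r$. For $|z-y|\ge r_0/2$ we have $G(y,z)\le Cg(y)g(z)$, and
$\int_Dg^2\delta^{-2-\alpha}<\infty$ by (\ref{5.2}).
\end{proof}

Put $W_k^*=\sum_{j\ge0}2^{-|j-k|\min(\alpha,\beta)}W_j$. Then $\sum(W_k^*)^2<\infty$
and $W_k^*\le Ck^{-1/2}$.

\begin{Lem}\label{5b}
The function $F$ is locally bounded and tends to infinity at $\partial D$. Let
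$k\ge k_0$, and let $\delta(y),\delta(y')\in[2^{-k-1},2^{-k}]$. Then, for $m,\tau>0$
and $t\in\R$,
\begin{gather}
|F(y)-F(y')|\le C(1+2^k|y-y'|)^{1/4}W_k^*,\label{5.3}\\
\PP_y(2^k|z_k-y|>m)+\PP_y(\sigma_k>mW_k)\le Ce^{-cm},\label{5.4}\\
\Psi(y,t)\le\Gamma(2^k|y-y'|)\,\Psi(y',t+\tau),\label{5.5}
\end{gather}
where $\Gamma(m)=\exp(C_\tau\log^2(2+m))$.
\end{Lem}

\begin{proof}
Write $F=\sum_jF_j$, where $F_j$ is the expected time spent in the layer
$\{2^{-j-1}<\delta\le2^{-j}\}$. Lemma \ref{5a} and the strong Markov property give
\[
F_j\le CW_j\min\bigl(1,(2^j\delta)^{-\alpha}\bigr).
\]
So $F$ is locally bounded. A process started closer to $\partial D$ must cross this
layer if $j\ge k_0$. It then spends an expected time of at least $cW_j$ in a Whitney
ball there. Hence $F$ tends to infinity at $\partial D$.

For $j<k$, the function $gF_j$ solves $L_0u=0$ in $\{\delta<2^{-j-1}\}$ and vanishes
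on $\partial D$. By (\ref{5.1}) and the bound $F_j\le CW_j$,
\[
|F_j(y)-F_j(y')|\le CW_j\bigl(2^{j-k}(1+2^k|y-y'|)\bigr)^\beta .
\]
For $j\ge k$ we use $F_j\le CW_j2^{-\alpha(j-k)}$. Summing over $j$ gives (\ref{5.3}).

Put $m=2^k|y-y'|$. The points $y$ and $y'$ are joined by a chain of
$l\le C\log(2+m)$ Whitney balls which avoid the support of $f$. Hence
$g(y')\le(2+m)^Cg(y)$. The time scale in each ball is bounded, and $U$ is
nondecreasing in $t$. So Moser's inequality lets us cross one ball in time $\tau/l$ at
the cost of a factor $\exp(C(1+l/\tau))$. This proves (\ref{5.5}).

From any point of $\{\delta<2^{-k}\}$, the original diffusion is killed with
probability at least $c$ before it moves a distance $2^{1-k}$. This follows from the
exterior cone condition. So it travels a distance $m2^{-k}$ inside this set with
probability at most $Ce^{-cm}$. The polynomial bound for $g(z_k)/g(y)$ then gives the
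first half of (\ref{5.4}).

Next, $\sigma_k\le W_k\mathcal A$, where
$\mathcal A=\int_0^{\sigma_k}(\delta^{-2}w^{-1})(Y_s)\,ds$. Before time $\sigma_k$ we
have $1\le(2^k\delta)^{-\alpha}$. Kac's moment formula and repeated use of Lemma
\ref{5a} therefore give $\EE_y\mathcal A^i\le i!\,C^i(2^k\delta(y))^{-\alpha}$ for all
$i\ge1$. The second half of (\ref{5.4}) follows.
\end{proof}

For an arbitrary starting point $y$, put
\[
Z_k=\sigma_k+F(z_k)=\EE_y[\zeta\mid\mathcal F_{\sigma_k}],\qquad
J_k=2^k|z_k-z_{k+1}| .
\]
As $k$ decreases, $Z_k$ is a martingale, and $Z_k=F(y)$ while $y\in D_k$. By
(\ref{5.3}) and (\ref{5.4}), both $J_k$ and $(Z_k-Z_{k+1})/W_k^*$ have uniformly
exponential tails given $\mathcal F_{\sigma_{k+1}}$. The conditional expectation of
$e^{s(Z_k-Z_{k+1})}$ is thus at most $\exp(C(sW_k^*)^2)$ for $|s|\le c/W_k^*$.

For an interval $I=[l,k)$ of integers, put $\Theta_I=\sum_{j\in I}(W_j^*)^2$.
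Multiplying the preceding bounds, we obtain
\begin{equation}\label{5.6}
\EE_y\bigl[\exp(c|Z_l-Z_k|\,\Theta_I^{-1/2})\mid\mathcal F_{\sigma_k}\bigr]\le C .
\end{equation}
We write $\Theta_N$ for $\Theta_{[N,\infty)}$, which tends to $0$ as $N\to\infty$.

The next lemma is the main step. It compares probabilities which may be arbitrarily
small, so it does not follow from (\ref{5.6}) alone. We find a part of the path on
which a fixed amount of time was saved, and replace it by a typical one.

\begin{Lem}\label{5c}
For all $\tau,\eps>0$ there is $S$ such that
$\Psi(y,t)\le\eps\Psi(y,t+6\tau)$ whenever $t\le F(y)-S$.
\end{Lem}

\begin{proof}
Let $N$ be large, and put $S=\sup_{D_N}F+\tau$. The constants below do not depend on
$N$. We may suppose that $t>0$, so that $y\notin D_N$. Let $N'$ be the least integer
with $y\in D_{N'}$. We shall use the Markov property in the form
$\Psi(y,t)=\EE_y\Psi(z_k,t-\sigma_k)$.

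Call the step $k\ge N$ long if $J_k>k$. By (\ref{5.5}), the monotonicity of $\Psi$ and
(\ref{5.4}),
\begin{align}
\PP_y(\zeta\le t,\ J_k>k)&=\EE_y[\Psi(z_k,t-\sigma_k);\,J_k>k]\nonumber\\
&\le\EE_y[\Gamma(J_k)\Psi(z_{k+1},t+\tau-\sigma_{k+1});\,J_k>k]\nonumber\\
&\le C_\tau e^{-ck}\Psi(y,t+\tau).\label{5.7}
\end{align}

Define the gain of $I=[l,k)$ to be $Z_k-Z_l$. Gains add over adjacent intervals. If
$N$ is large, a step $k$ which is not long has gain at most
$Ck^{1/4}W_k^*<\tau$, by (\ref{5.3}). On the event $\{\zeta\le t\}$, the gain of
$[N,N')$ is at least $F(y)-t-F(z_N)\ge\tau$.

Split $[N,N')$ into a single step and two side intervals, possibly empty, each with at
most half of its value of $\Theta$. Repeat this on the side intervals. We obtain a
deterministic family whose $i$-th generation has at most $2^i$ intervals $I$, each
with $\Theta_I\le2^{-i}\Theta_N$.

Suppose that $\zeta\le t$ and that no step is long. Take a smallest interval in the
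family with gain at least $\tau$. Each of its three parts has gain less than $\tau$.
Hence, for some $I=[l,k)$ in the family, the following event occurs:
\[
\mathcal E_I=\{\tau\le Z_k-Z_l<3\tau,\ \text{and no step in $I$ is long}\}.
\]

Fix $I$, and condition on $\mathcal F_{\sigma_k}$. Write $z=z_k$ and $s=t-\sigma_k$,
and restart the process at $z$. The variable
\[
J=2^l|z_l-z|\le\sum_{j\in I}2^{l-j}J_j
\]
has a uniformly exponential tail, and $J\le2l+2$ on $\mathcal E_I$. Take an
independent copy of the process from $z$, marked by primes. For a suitable constant
$C_1$ and large $N$, (\ref{5.6}) shows that the event
\[
\mathcal G=\{J'\le C_1,\ Z_l'\le F(z)+\tau\}
\]
has probability at least $1/2$. On $\mathcal E_I\cap\mathcal G$, (\ref{5.3}) gives
$|F(z_l)-F(z_l')|\le\tau$ for large $N$. Consequently $\sigma_l'\le\sigma_l+5\tau$,
and (\ref{5.5}) yields
\[
\Psi(z_l,s-\sigma_l)\le\Gamma(J+C_1)\,\Psi(z_l',s+6\tau-\sigma_l').
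\]
Averaging over the copy, we find that on $\mathcal E_I$
\[
\Psi(z_l,s-\sigma_l)\le2\Gamma(J+C_1)\,\Psi(z,s+6\tau).
\]
The Cauchy--Schwarz inequality and (\ref{5.6}) bound
$\EE_z[\Gamma(J+C_1);\mathcal E_I]$ by $C_\tau\exp(-c\tau\Theta_I^{-1/2})$. Removing
the conditioning, we get
\[
\PP_y(\zeta\le t,\ \mathcal E_I)\le
C_\tau\exp(-c\tau\Theta_I^{-1/2})\,\Psi(y,t+6\tau).
\]
Together with (\ref{5.7}), this gives
\[
\Psi(y,t)\le C_\tau\Bigl(\sum_{k\ge N}e^{-ck}
+\sum_{i\ge0}2^i\exp(-c\tau2^{i/2}\Theta_N^{-1/2})\Bigr)\Psi(y,t+6\tau).
\]
The expression in parentheses tends to $0$ as $N\to\infty$.
\end{proof}

\begin{proof}[Completion of the proof of Theorem \ref{C}]
We first check (c). If $0<t\le F(y)-S$ with $S$ large, then $y$ lies outside a fixed
neighborhood of the support of $f$. The Harnack inequality for $p(\cdot,y,\cdot)$ and
Lemma \ref{5c} give, for $\eps\le1/2$,
\begin{align*}
p(x^0,y,t)&\le C_\tau U(y,t+2\tau)\\
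&\le2\eps C_\tau\bigl(U(y,t+8\tau)-U(y,t+2\tau)\bigr)
\le\eps C_\tau'\,p(x^0,y,t+9\tau).
\end{align*}
Since $\tau$ and $\eps$ are arbitrary, (c) follows.

Let $\widetilde\PP_y$ be the law of the ground state transform of the diffusion. It is
recurrent, and $\Phi$ is its transition density with respect to $\phi_0^2\mu$. Fix a
compact set of points $x$, and take $N$ so large that it lies in the interior of
$D_N$. For $y\notin D_N$,
\begin{equation}\label{5.8}
\Phi(x,y,t)=\widetilde\EE_y\,\Phi(x,z_N,t-\sigma_N).
\end{equation}
For $z\in\partial D_N$, the function $\Phi(x,z,s)$ is bounded. It tends to $1$ as
$s\to\infty$, uniformly for $z\in D_N$, by the spectral gap.

On $\mathcal F_{\sigma_N}$, the density of $\widetilde\PP_y$ with respect to $\PP_y$
is proportional to $e^{\lambda_0\sigma_N}(\phi_0/g)(z_N)$. Put $X=Z_N-F(y)$. For large
$N$, Jensen's inequality and (\ref{5.6}) give $\EE_ye^{\lambda_0X}\ge1$ and
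$\EE_ye^{(\lambda_0+1)|X|}\le C$. So the density is comparable to $e^{\lambda_0X}$,
with constants that depend on $N$ but not on $y$. Since
$\sigma_N=F(y)+X-F(z_N)$, we obtain
\[
\widetilde\PP_y(\sigma_N>F(y)+s)\le C_Ne^{-s}.
\]
With (\ref{5.8}), this proves (a).

For (b), enlarge $N$ so that $F\ge S+2$ on $\partial D_N$ and
$\PP_y(|X|\le1)\ge1/2$ for all $y$. Then $\widetilde\PP_y(|X|\le1)\ge c_N$. If
$y\notin D_N$ and $t\ge F(y)-S$, then $t-\sigma_N\ge1$ on the event $\{|X|\le1\}$.
Now $\Phi(x^0,z,s)$ has a positive lower bound for $z\in D_N$ and
$s\ge\min(\tau,1)$. This gives (b) directly for $y\in D_N$, and through (\ref{5.8})
for $y\notin D_N$.

Thus [DSIU] holds, and Theorem \ref{B} with $b=0$ gives the remaining assertions.
\end{proof}

\section{Examples}

\noindent{\bf 6.1.} We first turn to complete manifolds.

\begin{proof}[Proof of Corollary \ref{Ric}]
The Harnack inequality holds with a uniform constant on balls about $x$ of radius at
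most $c/\rho(r+1)$ (see \cite{Sa}, \cite{IM}). So [HR] holds with
\[
R(x)=c\inf_{s\ge0}\bigl(\rho(s+1)^{-1}+|r-s|\bigr),
\]
and $R(x)\ge c/\rho(r+2)$. Theorem \ref{A} (i) applies.
\end{proof}

In the same way, Theorem \ref{A} (ii) recovers [UP] when $\int^\infty dr/\rho=\infty$.

To see that the exponent $2/3$ is optimal, let $1/2<\kappa\le1$. Let $M_\kappa$ be the
unit disc with the complete metric $w|dx|^2$, where
\[
w(x)=(1-|x|^2)^{-2}\Bigl(\log\frac e{1-|x|^2}\Bigr)^{-\kappa}.
\]
Near the boundary, the distance $r$ from the origin is comparable to
$|\log\delta|^{1-\kappa/2}$. The curvature $-\Delta\log w/(2w)$ is comparable to
$-|\log\delta|^\kappa$, and hence to $-r^{2\kappa/(2-\kappa)}$. This exponent takes
every value in $(2/3,2]$. Theorem \ref{C} (iii) applies to the Laplace--Beltrami
operator of $M_\kappa$, so [SEP] fails there.

\begin{proof}[Proof of Theorem \ref{P}]
Let $P_t^1$ and $P_t^2$ be the heat semigroups of the factors, and let $h$ be a
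minimal positive harmonic function on the product. The product satisfies [UP], so
$P^1_tP^2_th=h$. Put $v_s=P_s^2h$. Then $P_s^1v_s=h$, so $v_s$ is finite almost
everywhere. It is invariant under $P_t^1P_t^2$, and hence harmonic.

Moreover, $P_r^1v_{s+r}=v_s$ for $r,s\ge0$. For fixed $x_2$, therefore,
$v_{-t}(x_1,x_2)$ is a nonnegative ancient solution on $M_1$, and it tends to $h$ as
$t\uparrow0$. Corollary \ref{Ric} and (\ref{1.2}) give $v_s\le e^{\lambda_0s}h$, where
$\lambda_0$ refers to $M_1$. By minimality, $v_s=e^{-\lambda s}h$ for some $\lambda$.
Thus $\Delta_1h=\lambda h$ and $\Delta_2h=-\lambda h$.

The splitting now follows by a standard argument (cf.\ \cite{Fr}). Let $\omega_z$
represent $h(\cdot,z)$ over the normalized minimal solutions of $\Delta_1k=\lambda k$,
and let $B$ be a Borel set of such solutions. The Harnack inequality in $z$ makes
$\omega_z(B)$ continuous. By uniqueness of the representation, $\omega_z$ inherits the
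mean value property of $h$ in $z$. So $\int_Bk(x_1)\,d\omega_{x_2}(k)$ is a harmonic
minorant of $h$, and hence a multiple of $h$. As $B$ is arbitrary, all the measures
$\omega_z$ are carried by one and the same point. This is the required splitting.

For the last assertion take $M_1=M_2=M_\kappa$, and fix $\xi$. The function
$q(x,t)=q(x,\xi,t)$ is positive. It is integrable and bounded in $t$, locally
uniformly in $x$. So
\[
h(x_1,x_2)=\int_\R q(x_1,t)\,q(x_2,t)\,dt
\]
is a positive harmonic function. Suppose that all minimal ones split. Then the Martin
representation, [UP] on the factors and the inequality
$e^{\lambda s}+e^{-\lambda s}\ge2$ give $P_s^1h+P_s^2h\ge2h$. But
\[
P_s^2h\le\int_\R q(x_1,t)\,q(x_2,t+s)\,dt\to0\qquad(s\to\infty),
\]
and likewise $P_s^1h\to0$. This is a contradiction.
\end{proof}

\noindent{\bf 6.2.} Finally, let $L=-\Delta+\rho(|x|)^2$ on $\R^n$. We take
$\rho\ge1$ continuous and nondecreasing. As in Section 7.1 of \cite{MM}, we assume
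that $c\rho(r+c/\rho(r))\le\rho(r)$ for some $c\in(0,1)$.

\begin{Thm}\label{S}
If $\int_1^\infty\rho^{-3}dr=\infty$, then [SEP] holds. If
$\int_1^\infty\rho^{-3}dr<\infty$, then [DSIU] and the representation (\ref{1.3})
hold.
\end{Thm}

\begin{proof}
The first assertion is contained in Corollary \ref{Ric}. If
$\int^\infty dr/\rho<\infty$, then [SSP] holds by \cite[Theorem 7.1]{MM}. In the
remaining case $\rho$ is unbounded, so $L$ has compact resolvent. Put
\[
r_0=1,\quad r_{k+1}=r_k+c/\rho(r_k),\quad D_k=\{|x|\le r_k\},\quad
W_k^*=W_k=\rho(r_k)^{-2}.
\]
Then $\sum W_k^2<\infty$ and $\sum W_k=\infty$. Define $g,\Psi,F,\sigma_k$ and $Z_k$
as in Section 5, with $x^0=0$ and $f$ radial. The functions $g$, $\Psi$ and $F$ are
radial.

Let $r_k\le|y|\le r_{k+1}$. Outside $D_k$ the potential is at least $1/W_k$. So the
Feynman--Kac formula and the Harnack inequality give
\[
\EE_ye^{\sigma_k/W_k}\le g(z_k)/g(y)\le C .
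\]
Hence $F(y)-F(z_k)=\EE_y\sigma_k\le CW_k$. For $|y|=r_{k+1}$, the time needed to leave
a ball of radius $c/(2\rho(r_k))$ about $y$ shows that $\EE_y\sigma_k\ge c'W_k$. Thus
$F$ is locally bounded and tends to infinity, and (\ref{5.6}) holds.

Every step $k$ has gain at most $CW_k$, and $F$ and $\Psi(\cdot,t)$ are constant on
each sphere $\partial D_l$. The proof of Lemma \ref{5c} therefore applies with no long
steps and with $\Gamma=1$. The verification of (a), (b) and (c) which follows that
lemma is unchanged.
\end{proof}

\end{document}
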